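\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools,float}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\I{\mathcal{I}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Adelic indices via Kummer theory]{Adelic indices of elliptic curves with a rational isogeny, via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
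Finnerty, Genao, Mayle, and Rakvi determined the possible adelic indices of non-CM elliptic curves over $\Q$ with a rational isogeny of prime degree. Their proof enumerates subgroups by computer and studies rational points on about three hundred modular curves. We give a proof that needs no new machine computation. Starting from known results on $\ell$-adic images, we express the index in terms of relations among a few rational numbers modulo squares and cubes. The unwanted relations are ruled out by unique factorization and a short list of elliptic curves of rank zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve without complex multiplication. The Galois action on its torsion points defines a representation
\[
\rho_E\colon \Gal(\overline\Q/\Q)\longrightarrow \GL_2(\wh\Z),
\]
whose image we call $G_E$. Serre \cite{Ser72} proved that the \emph{adelic index} $[\GL_2(\wh\Z):G_E]$ is finite, and Zywina \cite[Conjecture 1.5]{Zyw22} has proposed a complete list of its values.

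Much is known when $E$ has a rational isogeny. Mazur \cite{Maz78} and Kenku \cite{Ken82} found the possible degrees. Lemos \cite{Lem19}, building on Darmon and Merel \cite{DM97}, showed that the mod $\ell$ representation is then surjective for $\ell>37$. The images at small primes are described in \cite{Gre12,GRSS14,RZB15,RSZB22,Chi23,Rak23}. These results do not determine the adelic index, since the $2$-power and $3$-power division fields may be entangled. Finnerty, Genao, Mayle, and Rakvi overcame this and proved the following.

\begin{theorem}[\cite{FGMR25}]\label{t:main}
Let $E/\Q$ be a non-CM elliptic curve with a rational isogeny of prime degree $p$. Then $[\GL_2(\wh\Z):G_E]\in\I_p$, where
\begin{align*}
\I_2&=\{12,48,72,96,144,192,288,384,576,768,864,1152,1536\},\\
\I_3&=\{16,32,48,96,128,144,160,288,384,768,864,1296\},\\
\I_5&=\{48,192,288,384,576,864,1200\},\qquad \I_7=\{96,192,576,768\},\\
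\I_{11}&=\{480\},\qquad \I_{13}=\{336\},\qquad \I_{17}=\{576\},\qquad \I_{37}=\{2736\}.
\end{align*}
In particular, Zywina's conjecture holds for non-CM curves over $\Q$ with a nontrivial rational cyclic isogeny.
\end{theorem}

The proof in \cite{FGMR25} searches through subgroups of $\GL_2(\Z_2\times\Z_3)$ by computer. It then treats about three hundred modular curves, of genus up to $21$, by methods that include Chabauty--Coleman, quadratic Chabauty, and the Mordell--Weil sieve. In this article we replace the search and those computations by an argument that can be checked by hand. It rests on two observations.

First, an entanglement that affects the index forces a specific square root or cube root into a division field (Lemma \ref{l:ent}). So there is no need to list fiber products of groups. Second, the radicals in a division field come from functions on a modular curve of genus $0$, and these are limited by their divisors and leading Fourier coefficients (Lemmas \ref{l:kummer} and \ref{l:descent}). An entanglement thus says that a product of nearly coprime numbers is a square or a cube. Separating the factors leads to an elliptic curve of rank $0$.

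We rely on earlier classification results, several of them computer-assisted, which are stated in Section \ref{ss:known}. They describe the image at one prime at a time. Two of the curves quoted there from Mayle and Rouse \cite{MR26} were also treated in \cite{FGMR25}, using the Mayle--Rouse algorithm. We also quote from tables the ranks of the curves in Table \ref{tab:rank}, the indices for thirty exceptional $j$-invariants, and the mod $\ell$ images for the integral $j$-invariants listed by Lemos. No lemma of \cite{FGMR25} is used.

Several ideas are borrowed. The reduction to the primes $2$ and $3$ by Goursat's lemma follows \cite[Section 5]{FGMR25}. Passing to commutator subgroups and adjoining scalars are taken from Zywina \cite{Zyw22}, and descending through maximal subgroups from \cite{RZB15}. The cubic entanglement in Lemma \ref{l:ent} was studied by Brau and Jones \cite{BJ16}. Lemma \ref{l:odd} is in the spirit of Pink \cite{Pin93} and Greenberg \cite{Gre12}.

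Section \ref{s:prelim} sets up the Kummer theory, and Section \ref{s:points} lists the Diophantine facts that we need. Section \ref{s:images} computes the contribution of each prime, and Section \ref{s:product} combines these contributions. The theorem is proved in Sections \ref{s:5713}, \ref{s:3}, and \ref{s:2}.

\section{Preliminaries}\label{s:prelim}

For nonzero $a,b$ in $\Q$ or $\Q(u)$, we write
\[
a\sim b \ \text{ if $a/b$ is a square},\qquad a\approx b\ \text{ if $a\sim \pm b$ or $a\sim\pm2b$},\qquad a\doteq b\ \text{ if $a/b$ is a cube}.
\]
Put $U=\mat1101$, $L=\mat1011$, and $\iota=\diag(1,-1)$. The entries of a general matrix are named $\mat abcd$.

\subsection{Galois Representations}
Let $j$ and $\Delta$ be the $j$-invariant and discriminant of $E$, so that $\Delta\sim j-1728$. Let $G_\ell$ and $G(n)$ be the $\ell$-adic and mod $n$ images. Put $\wh G_\ell=\Z_\ell^\times G_\ell$, and let $K_\ell$ be the field cut out by the projective $\ell$-adic representation. For odd $\ell$ we choose a basis in which complex conjugation is $\pm\iota$.

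For an open subgroup $H\subseteq\GL_2(\Z_\ell)$ with closed commutator subgroup $H'$, put
\[
c(H)=[\SL_2(\Z_\ell):H'],\qquad c_\ell=c(G_\ell)=c(\wh G_\ell).
\]
The Kronecker--Weber theorem gives \cite[Lemma 1.7]{Zyw22}
\begin{equation}\label{e:KW}
[\GL_2(\wh\Z):G_E]=[\SL_2(\wh\Z):G_E'].
\end{equation}
An isogeny conjugates $G_E$ by an adelic matrix, which preserves Haar measure on $\SL_2$. Hence the index and the $c_\ell$ depend only on the isogeny class.

We use the following standard facts.

\emph{Points of order $2$.} If $\Delta\sim-3$, then $j=1728(1-r^2)$ with $r\in\Q$, and Cardano's formula gives
\begin{equation}\label{e:cardano}
\Q(E[2])=\Q(\mu_3,\gamma^{1/3}),\qquad \gamma=(r+1)/(r-1).
\end{equation}

\emph{Points of order $3$} \cite[\S5.3]{Ser72}, \cite[\S1.2]{Zyw15a}. The field $\Q(x(E[3]))$ contains $\Q(\mu_3,j^{1/3})$. The group $G(3)$ lies in the nonsplit Cartan normalizer $N_{\rm ns}(3)$, a Sylow $2$-subgroup, exactly when $j=\kappa^3$ with $\kappa\in\Q$. In that case put
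\[
\theta=\kappa^2+12\kappa+144>0 .
\]
Only the square class of $\theta$ will matter. The three subgroups of index $2$ in $N_{\rm ns}(3)$ are the kernel of the determinant, the split Cartan normalizer, and the nonsplit Cartan subgroup. They correspond to $\sqrt{-3}$, $\sqrt\theta$, and $\sqrt{-3\theta}$, respectively.

\emph{The Tate curve.} Suppose that $v_q(j)<0$. The decomposition group at $q$ acts on $E[2]$ through a group of order at most $2$. It acts on $T_\ell E$ by $\pm\mat\chi*01$, where $\chi$ is the cyclotomic character. For odd $\ell\ne q$, the pro-$\ell$ part of inertia acts through a conjugate of $U^{v_q(j)\Z_\ell}$.

\subsection{Isogenies}
A $p$-isogeny $E\to\wt E$ with $p\in\{2,3,5,7,13\}$ gives a rational value of the classical parameter on $X_0(p)$; see \cite{Mai09}. We write $\wt\jmath$ and $\wt\Delta$ for the invariants of $\wt E$.
\[
\renewcommand{\arraystretch}{1.2}
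\begin{array}{c|l|l|l}
p&j&\Delta\sim&\text{parameter of }\wt E\\\hline
2&(h+256)^3/h^2&h+64&4096/h\\
3&(t+27)(t+3)^3/t&t&729/t\\
5&(t^2+10t+5)^3/t&t(t^2+22t+125)&125/t\\
7&(t^2+13t+49)(t^2+5t+1)^3/t&t&49/t\\
13&(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t&t(t^2+6t+13)&13/t
\end{array}
\]
For $p=2$ we have $\Delta\wt\Delta\sim h$. The maps from $X_0(6)$ and $X_0(10)$ to $X_0(2)$ are given by
\begin{equation}\label{e:610}
4096/h=s(s+8)^3/(s+9)\qquad\text{and}\qquad 4096/h=s(s+4)^5/(s+5).
\end{equation}

\subsection{Modular Curves}
Let $\mathcal F$ be the field of modular functions of $\ell$-power level with Fourier coefficients in $\Q(\mu_{\ell^\infty})$. It is Galois over $\Q(j)$ with group $\GL_2(\Z_\ell)/\{\pm I\}$. A place above $j(E)$ is unramified, with decomposition group $\pm G_\ell/\{\pm I\}$ \cite[Chapter 6]{Shi71}. If $H\supseteq\wh G_\ell$, then $\mathcal F^H$ is the function field of the modular curve $X_H$, and $E$ gives a rational point of $X_H$.

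In this subsection we assume that $\mathcal F^H=\Q(u)$ and that $u=\infty$ is a cusp. We call the cusps and elliptic points of $X_H$ \emph{special}.

\begin{lemma}\label{l:kummer}
\leavevmode
\begin{enumerate}
\item Suppose that $f\in\Q(\mu_{\ell^\infty})(u)^\times$ is an $\ell$th power in $\mathcal F$. Then its order at each nonspecial point is divisible by $\ell$, and its leading Fourier coefficient at each cusp is an $\ell$th power in $\Q(\mu_{\ell^\infty})$.
\item In an abelian extension of $\Q(u)$, the ramification index at a closed point divides the number of roots of unity in the residue field of that point.
\end{enumerate}
\end{lemma}
\begin{proof}
The extension $\mathcal F/\Q(u)$ ramifies only at special points, and elements of $\mathcal F$ have coefficients in $\Q(\mu_{\ell^\infty})$ at every cusp. This gives (1). For (2), the decomposition group acts on tame inertia by the cyclotomic character, and this action is trivial in an abelian extension.
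\end{proof}

Now let $\ell=2$ and suppose that $H$ is a pro-$2$ group. Let $W(H)$ be the group of $f\in\Q(u)^\times$ that are squares in $\mathcal F$, taken modulo $\approx$. Let $W_0(H)$ be the subgroup of classes whose square roots are fixed by the scalars.

\begin{lemma}\label{l:descent}
\leavevmode
\begin{enumerate}
\item If $\wh G_2\ne H$, then $\wh G_2$ lies in a subgroup of index $2$ with function field $\Q(u,\sqrt f)$, where $f$ is nontrivial in $W_0(H)$ and $f(E)\sim1$.
\item If $\wh G_2=H$ and $d\in\Q^\times$ is a square in $K_2$, then $d\approx f(E)$ for some $f\in W_0(H)$.
\item The group $A=(H\cap\SL_2(\Z_2))/{\pm H'}$ is generated by the inertia groups at the special closed points other than $\infty$. The number $c(H)$ divides $2|A|\,[\GL_2(\Z_2):H]$, and the factor $2$ may be dropped if $-I\in H'$.
\item If no cusp has $\sqrt{-1}$ in its residue field, then $|A|=|W(H)|$.
\end{enumerate}
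\end{lemma}
\begin{proof}
By Kummer theory, $W(H)$ is the group of quadratic characters of $H/\{\pm I\}$, modulo those that factor through the determinant. This gives (2). It also gives (1), because maximal subgroups of $H$ have index $2$ and $\det G_2=\Z_2^\times$.

The group $A$ is the geometric Galois group of the maximal abelian extension of $\Q(u)$ in $\mathcal F$. The affine line is simply connected, which gives the first claim of (3). The second is immediate.

In (4), Lemma \ref{l:kummer}(2) shows that $A$ is killed by $2$, since elliptic points have ramification index at most $2$. The determinant $H/{\pm H'}\to\Z_2^\times$ splits, as $1+4\Z_2$ is free and complex conjugation has order $2$. Hence $H/{\pm H'}\cong A\times\Z_2^\times$.
\end{proof}

\section{Rational Points}\label{s:points}

Each curve $Dy^2=f(x)$ in Table \ref{tab:rank} is an elliptic curve of rank $0$ \cite{Cre97,LMFDB}. The fourth column contains the $x$-coordinates of all of its affine rational points. The curves in the last row are isogenous to $X^3+Y^3=52$; see also \cite{Sel51}.

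\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|l|}\hline
&$f(x)$&$D$&\textbf{Possible $x$}&\textbf{Conductors}\\\hline
R1&$x^3+1$&$\pm1,-2,\pm3$&$-1,0,2$&$36,144,576$\\
R2&$x(x^2-x+1)$&$\pm1,\pm2,\pm3$&$0,\pm1$&$24,48,72,144,192$\\
R3&$x(x^2\pm1)$&$\pm1,\pm2$&$0,\pm1$&$32,64$\\
R4&$x(2x^2+2x+1)$&$1,\pm2$&$0$&$128$\\
R5&$x(x+8)(x+9)$&$\pm1,\pm2$&$0,-6,-8,-9,-12$&$24,48,192$\\
R6&$x(x+4)(x+5)$&$\pm1$&$0,-4,-5$&$40,80$\\
R7&$x(x^2+22x+125)$&$\pm1$&$0$&$20,80$\\
&&$-3$&$0,-15,-25/3$&$180$\\
R8&$x(x^2-2x+5)$&$-3$&$0$&$180$\\
R9&$x(x^2+6x+13)$&$\pm1$&$0$&$52,208$\\
R10&$x^3+676$&$1,-3$&$0$&$6084$\\\hline
\end{tabular}
\caption{Elliptic curves of rank $0$}\label{tab:rank}
\end{table}

We also need the classical results of Euler and Legendre on sums of two cubes; see \cite{Sel51}.

\begin{lemma}\label{l:cubes}
Let $x,y,v\in\Q$. If $x^3+y^3\doteq1$, then $xy=0$. If $x^3+y^3\doteq2$, then $x=y$. The relation $x^3+y^3\doteq3$ is impossible. Consequently $v^2+v+1\doteq3$ only for $v\in\{1,-2\}$, and $v^2+v+1\doteq9$ is impossible.
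\end{lemma}

The last sentence follows from the identity $(v+2)^3+(1-v)^3=9(v^2+v+1)$.

\section{Possible \texorpdfstring{$\ell$}{l}-adic Images}\label{s:images}

\subsection{Known Results}\label{ss:known}
We call $E$ \emph{exceptional} if $j$ appears in Table \ref{tab:exc}. This property depends only on the isogeny class. The adelic index depends only on $j$ by \eqref{e:KW}, and the listed values are outputs of Zywina's algorithm \cite{Zyw22}. They are tabulated in \cite[Table 1]{MR26} and, for the last row, in \cite{LMFDB}. Theorem \ref{t:main} holds in every row.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|r|}\hline
$p$&\textbf{$j$-invariants}&\textbf{Index}\\\hline
$11$&$-11^2,\ -11\cdot131^3$&480\\
$17$&$-17^2\cdot101^3/2,\ -17\cdot373^3/2^{17}$&576\\
$37$&$-7\cdot11^3,\ -7\cdot137^3\cdot2083^3$&2736\\
$3,5$&$-5^2/2,\ -5^2\cdot241^3/2^3,\ -5\cdot29^3/2^5,\ 5\cdot211^3/2^{15}$&384\\
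$3,7$&$15^3/2,\ -3^2\cdot5^6/2^3,\ -15^3\cdot383^3/2^7,\ -3^2\cdot505^3/2^{21}$&768\\
$3$&$2^4\cdot3^3,\ -2^4\cdot3^2\cdot13^3$&160\\
$3$&$-33^3/2^2,\ 3^2\cdot23^3/2^6$&128\\
$5$&$-5^2\cdot41^3/2^2,\ 5\cdot59^3/2^{10}$&192\\
$5$&$11^3/2^3,\ -29^3\cdot41^3/2^{15}$&576\\
$7$&$3^3\cdot13/2^2,\ -3^3\cdot13\cdot479^3/2^{14}$&768\\
$2$&$2^{11},\ 2^4\cdot17^3,\ 4097^3/2^4,\ 257^3/2^8,\ -857985^3/62^8,\ 919425^3/496^4$&384\\\hline
\end{tabular}
\caption{Exceptional $j$-invariants and their prime isogeny degrees}\label{tab:exc}
\end{table}

\emph{From now on, $E$ is non-CM, is not exceptional, and has a rational $p$-isogeny.} By \cite{Maz78,Ken82}, its set of prime isogeny degrees is one of
\[
\{2\},\ \{3\},\ \{5\},\ \{7\},\ \{13\},\ \{2,3\},\ \{2,5\},
\]
and in the last case its isogeny class contains no cyclic $25$-isogeny.

\begin{theorem}\label{t:known}
The following statements hold, with containments taken up to conjugacy.
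\begin{enumerate}
\item \textup{(\cite{RZB15})} The curve $X_{\pm G_2}$ has infinitely many rational points if $p=2$. If $E$ has no $2$-isogeny and $G(4)\not\subseteq N_{\rm ns}(4)$, then $\pm G_2$ has index at most $2$.
\item \textup{(\cite[Theorem 1.1]{Rak23})} Suppose that $E$ has no $3$-isogeny and $G_3\ne\GL_2(\Z_3)$. Then $G(3)\subseteq N_{\rm ns}(3)$, the isogeny class consists of two curves, and $p\in\{2,5\}$. The index of $G_3$ is $3$ or $6$ if $p=2$, and is $3$, $6$, or $9$ if $p=5$. Index $6$ occurs exactly when $G(3)=N_{\rm sp}(3)$.
\item \textup{(\cite[Theorem 1.1]{Rak23})} Let $p=3$. Then $\pm G_3$ has index $4$, $12$, or $36$. Its level divides $9$ if the class has no cyclic $9$-isogeny. If $E$ also has a $2$-isogeny, the index is $12$ when the class has a cyclic $9$-isogeny and is $4$ otherwise.
\item \textup{(\cite{Gre12,GRSS14})} Let $p\ge5$. Then $G_p$ contains a Sylow pro-$p$ subgroup of $\GL_2(\Z_p)$, unless the class has a cyclic $25$-isogeny. In that case the index of $G_5$ is not divisible by $25$.
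\item If $p$ is odd, then $G(4)\not\subseteq N_{\rm ns}(4)$ \textup{(\cite{DGJ22}; \cite{Chi23} for $p=13$)}. If $p=5$, then $G(3)\not\subseteq N_{\rm sp}(3)$ \textup{(\cite{DGJ22})}.
\item If $p\ne5$, then $G(5)$ does not lie in the group with projective image $S_4$ \textup{(\cite{DGJ22}; \cite{MR26} for $p=13$)}. If $p\ne7$, then $G(7)\not\subseteq N_{\rm sp}(7)$ \textup{(\cite{Vuk22}; \cite{MR26} for $p=3$)}.
\item \textup{(\cite{Zyw15b,Lem19})} Apart from finitely many $j$-invariants, no non-CM curve over $\Q$ with a rational $2$-isogeny has $c_2$ divisible by $2^{10}$.
\end{enumerate}
\end{theorem}

In (6), Vukorepa's theorem excludes cyclic isogenies of degree $14$, $35$, and $91$ over quadratic fields when $j\in\Q$ is non-CM. The two curves taken from \cite{MR26} have labels \texttt{65.70.4.a.1} and \texttt{21.112.6.a.1}. In (7), Zywina's theorem lists the adelic indices outside an unspecified finite set of $j$-invariants, for curves that are surjective modulo all $\ell>37$. Lemos's theorem supplies this hypothesis. No member of the list is divisible by $2^{10}$, and $c_2$ divides the adelic index.

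\begin{proposition}\label{p:large}
If $\ell\ge5$ and $E$ has no $\ell$-isogeny, then $G_\ell=\GL_2(\Z_\ell)$.
\end{proposition}
\begin{proof}
It suffices to prove surjectivity modulo $\ell$. An irreducible proper image lies in $N_{\rm ns}(\ell)$, in one of the groups in Theorem \ref{t:known}(6), or in the $S_4$ group of level $13$ \cite{Zyw15a,RSZB22}. The last case occurs for just three $j$-invariants \cite{BDMTV23}, and these have no rational isogeny \cite{DGJ22}.

Suppose that $G(\ell)\subseteq N_{\rm ns}(\ell)$. We claim that $j\in\Z$. This is enough, since Lemos lists the finitely many integral $j$-invariants on $X_0(p)$, and none of the non-CM ones has such an image \cite{LMFDB}; see also \cite[Section 2]{MR26}. A prime $q$ with $v_q(j)<0$ satisfies $q\equiv\pm1\pmod\ell$ \cite[Proposition 2.2]{Lem19}. The claim now follows from \cite[Theorem 8.1]{DM97} if $p\le3$, and from \cite[Theorem 1.4]{Lem19} if $\ell\notin\{5,7,13\}$.

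We check that their argument covers the other pairs. Put $X=X_0(p)\times X_{\rm ns}^+(\ell)$. The formal immersion argument of \cite[Section 8]{DM97} excludes each such $q\neq p$, provided that $X_0(p)$ has genus $0$ and $\operatorname{Jac}X$ has a nonzero Hecke-stable optimal quotient of rank $0$. To find this quotient, write $\operatorname{div}t=\ell D$ on $X$. The divisor $D$ is not principal, as $X\to X_0(p)$ has simple monodromy group $\PSL_2(\F_\ell)$ and hence no cyclic subcover. The Darmon--Merel correspondence from $X_0(p\ell^2)/w_{\ell^2}$ to $X$ has degree $(\ell-1)/2$. It sends each of the rational cusps $0,\infty$ to the sum of the $(\ell-1)/2$ conjugate cusps lying over the same cusp of $X_0(p)$. So it carries the path $\{0,\infty\}$ to a chain with boundary $\pm D$. By Abel's theorem, some differential has nonzero integral over this chain. Hence $L(f,1)\ne0$ for some newform $f$ occurring in $\operatorname{Jac}X$, and the corresponding isotypic quotient has rank $0$ \cite{KL89}.

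The case $q=p$ arises only for $(p,\ell)=(13,7)$. There $j\in\Z[1/13]$, so $t=\pm13^k\equiv\pm1$ and $j\equiv2\pmod7$. A quadratic twist of $E$ then has good ordinary reduction at $7$. Inertia gives an element whose projective order is divisible by $6$, and $N_{\rm ns}(7)$ has no such element.
\end{proof}

\subsection{Commutator Indices}

\begin{lemma}\label{l:odd}
Let $\ell$ be odd and let $H\subseteq\GL_2(\Z_\ell)$ be an open subgroup containing $\iota$.
\begin{enumerate}
\item If $H$ is upper triangular modulo $\ell$ and contains a Sylow pro-$\ell$ subgroup of $\GL_2(\Z_\ell)$, then $c(H)=\ell^2-1$.
\item If $H$ is diagonal modulo $\ell$, then $c(H)=(\ell^2-1)\ell^{2k}$ for some $k\ge1$ such that $\ell^k$ divides the index of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $H'$ is pro-$\ell$. Taking commutators with $\iota$ shows that it contains $U$ and $L^\ell$, which generate a Sylow pro-$\ell$ subgroup of $\SL_2(\Z_\ell)$.

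For (2), let $S$ be the set of $s\in H$ with $s\equiv I\pmod \ell$ and $\iota s\iota=s^{-1}$. Each $g\in H$ is uniquely a product $sd$ with $s\in S$ and $d\in H$ diagonal; here $s=[g,\iota]^{1/2}$. In particular $S\subseteq H'$. Let $V_i$ be the space of antidiagonal $X$ over $\F_\ell$ such that $I+\ell^iX$ lies in $H$ modulo $\ell^{i+1}$. These spaces increase with $i$. Let $m\le n$ be the first indices at which the dimension is at least $1$ and at least $2$.

Choose $x=I+\ell^mX$ and $y=I+\ell^nY$ in $S$ with $X,Y$ independent modulo $\ell$. Modulo $\ell^{m+n}$ they commute, and they generate a subgroup of order $\ell^{m+n}$ contained in the image of $S$. That image has $\prod_{i<m+n}|V_i|=\ell^{m+n}$ elements, so it equals this subgroup. It is normalized by the diagonal elements, so it is the image of $H'$. Moreover $x^{\ell^n}$, $y^{\ell^m}$, and $[x,y]$ generate the kernel of reduction modulo $\ell^{m+n}$ in $\SL_2(\Z_\ell)$. Thus
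\[
c(H)=|\SL_2(\Z/\ell^{m+n}\Z)|/\ell^{m+n}=(\ell^2-1)\ell^{2(m+n-1)}.
\]
Finally, the index of $H$ is divisible by $\ell\cdot\ell^{m-1}\cdot\ell^{n-1}$.
\end{proof}

With Theorem \ref{t:known}(4), this gives
\begin{equation}\label{e:cp}
c_p=p^2-1\ \text{ for }p\ge5,\quad\text{except that $c_5=600$ if the class has a cyclic $25$-isogeny.}
\end{equation}
In the situation of Theorem \ref{t:known}(2), the action of $G(3)$ on $\mathfrak{sl}_2(\F_3)$ has no trivial constituent. So $G_3'$ contains every element of $G_3\cap\SL_2(\Z_3)$ that is trivial modulo $3$. Also $G(3)'$ has index $2$ in $G(3)\cap\SL_2(\F_3)$. Hence
\begin{equation}\label{e:c3}
c_3=2\,[\GL_2(\Z_3):G_3].
\end{equation}

\begin{lemma}\label{l:two}
\leavevmode
\begin{enumerate}
\item Suppose that $E$ has no $2$-isogeny. Then $c_2=12$ if $\Delta\sim1$, $c_2=4$ if $\Delta\sim-1$, and $c_2=2$ otherwise.
\item Suppose that $E\to\wt E$ is a $2$-isogeny. If none of $\Delta,\wt\Delta,h$ is $\sim\pm1$, then $c_2=12$. Otherwise $48\mid c_2$ and $c_2\mid1536$.
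\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $\Lambda=\SL_2(\Z_2)'$ has index $4$ in $\SL_2(\Z_2)$, and $\Lambda/\Lambda'$ has order $3$. By Theorem \ref{t:known}(1) and (5), $\pm G_2$ contains $\Lambda$, so $G_2'\supseteq\Lambda'$. Thus $G_2'\supseteq\Lambda$ exactly when $G(2)\cong S_3$, that is, when $\Delta\not\sim1$. On $\GL_2(\Z_2)/\Lambda\cong\Z/4\Z\rtimes\Z_2^\times$, the commutator pairing is the wedge product of the characters of $\sqrt\Delta$ and $\sqrt{-1}$. So $G_2'\subseteq\Lambda$ exactly when $\Delta\sim\pm1$.

(2) The group $G_2$ lies in $B=\{g\in\GL_2(\Z_2):2\mid c\}$. The characters of $\sqrt\Delta$, $\sqrt{\wt\Delta}$, and $\sqrt{-1}$ are the components of
\[
\varphi=\bigl(b,\ c/2,\ (\det-1)/2\bigr)\colon B\longrightarrow\F_2^3 .
\]
Hence $B'$ lies in $\Gamma=\{g\in\SL_2(\Z_2):2\mid b,\ 4\mid c\}$, which has index $12$. The group $\Gamma$ is generated by $U^2$, $L^4$, $-I$, and $\diag(5,1/5)$. Its Frattini quotient is therefore given by $b/2$ and $c/4$ modulo $2$, together with $a$ modulo $8$.

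Let $\overline\Gamma\cong\F_2^3$ be the quotient in which $a$ is read modulo $4$. The group $B$ acts trivially on $\overline\Gamma$, and the commutator pairing with values in $\overline\Gamma$ factors through $\varphi$. It induces an isomorphism $\bigwedge^2\F_2^3\to\overline\Gamma$, because
\[
[\iota,U]=U^{-2},\qquad[\iota,L^2]=L^{-4},\qquad[U,L^2]=\mat7{-2}4{-1}.
\]
If $\varphi(G_2)\ne\F_2^3$, then the image of $G_2'$ in $\overline\Gamma$ has order at most $2$, so $48\mid c_2$. Otherwise $G_2'$ maps onto $\overline\Gamma$. Choose $g\in G_2$ with $\varphi(g)=\varphi(U)$, and $x\in G_2'$ with the same image as $L^4$. In the Frattini quotient, $[g,x]$ equals $[U,L^4]=\mat{21}{-4}{16}{-3}$. This is the missing generator, so $G_2'=\Gamma$.

Since $G_2'$ is pro-$2$, we have $c_2=3\cdot2^k$. By Theorem \ref{t:known}(1), infinitely many $j$-invariants have $2$-adic image inside $\pm G_2$, and their commutator indices are multiples of $c_2$. Theorem \ref{t:known}(7) gives $k\le9$.
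\end{proof}

\section{A Product Formula and the Entanglement Factor}\label{s:product}

By Goursat's lemma, the image of $G_E'$ in $G_2'\times G_3'$ is a fiber product over a finite common quotient $Q$. Put $\delta=|Q|$.

\begin{proposition}\label{p:product}
The adelic index is $\delta\,c_2c_3\prod_\ell c_\ell$, where $\ell$ runs over the prime isogeny degrees $\ell\ge5$ of $E$.
\end{proposition}
\begin{proof}
For $\ell\ge5$, the group $G_\ell'$ is pro-$\ell$ or equals $\SL_2(\Z_\ell)$, by Proposition \ref{p:large}. Its only simple quotient is $\Z/\ell\Z$ or $\PSL_2(\F_\ell)$. The simple quotients of the image of $G_E'$ in $G_2'\times G_3'$ have order $2$ or $3$. No two of these groups share a simple quotient, so $G_E'$ is their direct product by Goursat's lemma. Now apply \eqref{e:KW}.
\end{proof}

\begin{lemma}\label{l:ent}
If $\delta>1$, then one of the following holds.
\begin{enumerate}
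\item[(C)] We have $G(2)\cong S_3$ and $\Q(E[2])\subseteq K_3$.
\item[(Q)] The group $G(3)$ is an irreducible $2$-group. If it equals $N_{\rm ns}(3)$, then $\sqrt{-3},\sqrt\theta\in K_2$.
\end{enumerate}
In case \textup{(C)}, we have $\Delta\sim-3$ if $G(3)$ is reducible, and $\Delta\sim-3\theta$ if $G(3)=N_{\rm ns}(3)$. If instead $G_3=\GL_2(\Z_3)$, then
\begin{equation}\label{e:BJ}
\Delta\sim-3,\qquad\Q(E[2])=\Q(\mu_3,j^{1/3}),\qquad 3\mid v_q(j)\ \text{ whenever }v_q(j)<0.
\end{equation}
\end{lemma}
\begin{proof}
The group $Q$ is solvable, so it has a quotient of order $3$ or $2$. The only possible quotient of $G_2'$ of order $3$ is $G(2)'$, with $G(2)\cong S_3$. If $g\in G_E$ is scalar on $T_3E$, then each commutator $[g,g']$ is trivial in $Q$, and hence in $G(2)$. So $g$ is central in $S_3$, and (C) holds.

If $G_3'$ has a quotient of order $2$, then so does $G(3)'$, which forces $G(3)$ to be an irreducible $2$-group. For $G(3)=N_{\rm ns}(3)$, this quotient is the commutator subgroup of the dihedral group $N_{\rm ns}(3)/\{\pm I\}$ of order $8$. As before, an element that is scalar on $T_2E$ is central in this dihedral group. It therefore fixes $\sqrt{-3}$ and $\sqrt\theta$.

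In case (C), $S_3$ is a quotient of $\Gal(K_3/\Q)$, and Galois acts on $A_3$ by the character of $\sqrt\Delta$. If $G(3)$ is reducible, the only quadratic subfield of $K_3$ is $\Q(\sqrt{-3})$. If $G(3)=N_{\rm ns}(3)$, then $A_3$ is a constituent of $\mathfrak{sl}_2(\F_3)$. This module is the sum of an irreducible plane and a line on which Galois acts by the character of $\sqrt{-3\theta}$. Finally, $\GL_2(\Z_3)$ has a unique quotient $S_3$, because $\SL_2(\Z_3)$ has abelianization $\Z/3\Z$. This gives the first two claims of \eqref{e:BJ}. The third follows since $\Q(E[2])$ has local degree at most $2$ at $q$.
\end{proof}

\section{Handling the Primes \texorpdfstring{$p=5,7,$ and $13$}{p = 5, 7, and 13}}\label{s:5713}

\subsection{Rational Isogenies of Degree \texorpdfstring{$5$}{5}}
By R7, no curve in the isogeny class has $\Delta\sim\pm1$. Suppose first that $E$ has a $2$-isogeny. Then $h\not\sim\pm1$ by \eqref{e:610} and R6, so $c_2=12$. Also $G_3=\GL_2(\Z_3)$, and $\delta=1$ by Lemma \ref{l:ent}. The index is $12\cdot24=288\in\I_2\cap\I_5$.

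Now suppose that $E$ has no $2$-isogeny, so $c_2=2$. If $G_3=\GL_2(\Z_3)$ and $\delta>1$, then $t\in\{-15,-25/3\}$ by \eqref{e:BJ} and R7. But then $v_3(j)\in\{-1,-5\}$, contrary to \eqref{e:BJ}. So the index is $48$ or $1200$ when $G_3=\GL_2(\Z_3)$.

Otherwise Theorem \ref{t:known}, \eqref{e:cp}, and \eqref{e:c3} give $G(3)=N_{\rm ns}(3)$, $c_3\in\{6,18\}$, and $c_5=24$. Since $j$ is a cube, $t=w^3$, and
\[
\kappa-12=(w^2-2w+5)(w^2+w-1)^2/w,\qquad \theta\sim w^4+2w^3-w^2+10w+25 .
\]
As $\Delta\sim(\kappa-12)\theta$, case (C) gives $\kappa-12\sim-3$, which R8 forbids. Since $c_2=2$, the maximal abelian subfield of $K_2$ lies in $\Q(\mu_{2^\infty},\sqrt\Delta)$. So case (Q) gives $\Delta\approx3$ and $\theta\sim1,2,3$, or $6$. The displayed quartic is always a square in $\Q_3$, so $\theta\sim1$. This contradicts $G(3)=N_{\rm ns}(3)$. Hence $\delta=1$, and the index is $288$ or $864$.

\subsection{Rational Isogenies of Degree \texorpdfstring{$7$}{7}}
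Here $G_3=\GL_2(\Z_3)$, $c_7=48$, and $c_2\in\{2,4,12\}$. It suffices to prove $\delta=1$. Otherwise \eqref{e:BJ} holds and $t=-3u^2$. As $v_7(t)$ is even, we may assume $v_7(t)\le0$ after replacing $E$ by $\wt E$. At each prime with $v_q(t)\ne0$, the number $v_q(j)$ is then negative and equals $7v_q(t)$ or $-v_q(t)$. So $t$ is a cube.

We have $j-1728=P^2/t$ with $P=t^4+14t^3+63t^2+70t-7$, so we may take $r=P/(72u)$ in \eqref{e:cardano}. Put $N(u)=(u+2)^3-(u+1)^3$. Then
\[
P-72u=N(u)(3u^2-3u-1)^3,\qquad t^2+13t+49=N(u)N(-u).
\]
Thus $\gamma\doteq N(-u)/N(u)$ and $j\doteq N(u)N(-u)$. By \eqref{e:BJ} we have $\gamma\doteq j^{\pm1}$, so one of $N(\pm u)$ is a cube. Lemma \ref{l:cubes} gives $t\in\{-3,-12\}$, and neither value is a cube.

\subsection{Rational Isogenies of Degree \texorpdfstring{$13$}{13}}
Here $G_3=\GL_2(\Z_3)$ and $c_{13}=168$, while $c_2=2$ by R9. Again it suffices to prove $\delta=1$. Otherwise we may assume $v_{13}(t)\le0$, and as above $t$ is a cube with $t(t^2+6t+13)\sim-3$.

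The positive number $t^2+6t+13=(t+3)^2+4$ has even valuation at $3$ and wherever $v_q(t)\ne0$. By the last relation it has even valuation everywhere, so it is a square. Hence $t\sim-3$, and $t+3=m/n-n/m$ with $m,n$ coprime integers. Thus
\[
t=N/(mn),\qquad N=m^2-3mn-n^2 .
\]
The integers $m,n,N$ are pairwise coprime, so $n=n_0^3$ and $N=cX^6$ with $c\in\{\pm1,\pm27\}$. Replacing $(m,n)$ by $(n,-m)$ changes the sign of $N$, so we may assume $c\in\{1,-27\}$. From $(2m-3n)^2=13n_0^6+4cX^6$ we get a rational point on $y^2=x^3+676c$ with $x=13n_0^2/X^2\neq0$. This contradicts R10.

\section{Handling the Prime \texorpdfstring{$p=3$}{p = 3}}\label{s:3}

\subsection{Classes with an Isogeny of Degree \texorpdfstring{$9$ or $2$}{9 or 2}}
Suppose that the class has a cyclic $9$-isogeny. After a $3$-isogeny, $G(3)$ is diagonal. Lemma \ref{l:odd} and Theorem \ref{t:known}(3) give $c_3\in\{72,648\}$, with $c_3=72$ if there is a $2$-isogeny. Since $j$ is a cube, $1+27/t=-x^3$ with $x\in\Q$, and $\Delta\sim-3(x^3+1)$. The values of $x$ in R1 give a cusp or $j=0$. So
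\begin{equation}\label{e:nine}
\Delta\not\sim1,-1,-3
\end{equation}
throughout the class. If there is no $2$-isogeny, then $c_2=2$ and $\delta=1$, and the index is $144$ or $1296$.

Suppose next that $E$ has a $2$-isogeny, with or without a $9$-isogeny in the class. Then $\delta=1$ by Lemma \ref{l:ent}. By \eqref{e:610} and R5, every $2$-isogeny in the class has $h\not\approx1$; the values $s=-6,-12$ are CM points. If there is a cyclic $9$-isogeny, then $c_2=12$ by \eqref{e:nine}, and the index is $864$.

Otherwise $c_3=8$, and we claim that $c_2\in\{12,48\}$. If $c_2\ne12$, we may assume $\Delta\sim\pm1$. Then $\wh G_2$ lies in the group $H$ of index $6$ defined by $h=64(\pm u^2-1)$, whose curve has no elliptic points. By Lemma \ref{l:kummer}, the only possible nontrivial class in $W(H)$ for the lower sign is $u^2+1\approx h$. For the upper sign $X_H=X(2)$, and the possible classes are $u-1$, $u+1$, and $u^2-1\approx h$. These are permuted by the automorphisms of $X(2)\to X(1)$, so they are the parameters $h$ of the three $2$-isogenies. Hence $\wh G_2=H$ by Lemma \ref{l:descent}(1). Lemmas \ref{l:kummer}(2) and \ref{l:descent}(3) give $|A|\le4$ for both signs, so $c_2=48$. The index is therefore $96$ or $384$. All of $96$, $384$, and $864$ lie in $\I_2\cap\I_3$.

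\subsection{Classes with a Single Isogeny}
It remains to treat a class consisting of one $3$-isogeny $E\to\wt E$. Here $c_2\in\{2,4,12\}$. Since $G_3'$ is pro-$3$, we have $\delta\in\{1,3\}$, and $\delta=3$ forces $\Delta\sim-3$ and $c_2=2$. So the index is $16$, $32$, $48$, or $96$ if $c_3=8$. If $c_3\neq8$, the next proposition shows that it is $48$, $96$, $144$, $288$, or $864$.

\begin{proposition}
If $c_3\ne8$, then $c_3\in\{24,72\}$ and $\delta=1$.
\end{proposition}
\begin{proof}
\emph{The group.} Take $\wh G_3$ upper triangular modulo $3$, and let $P$ be its Sylow pro-$3$ subgroup. The maps $b$ and $c/3$ are homomorphisms $P\to\F_3$. They cut out $j^{1/3}$ and $\wt\jmath^{\,1/3}$, and both are nonzero because neither curve has a second $3$-isogeny. If they were independent, $P$ would be a Sylow subgroup of $\GL_2(\Z_3)$ and $c_3$ would be $8$. So $c/3\equiv\pm b$ on $P$, and $j\doteq\wt\jmath^{\,\pm1}$.

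Since $j\doteq(t+27)/t$ and $\wt\jmath\doteq t+27$, either $t$ or $t(t+27)$ is a cube. In the second case, writing $t=27m/n$ in lowest terms makes $m$, $n$, and $m+n$ cubes, which is impossible. Hence $t=w^3$. Up to a factor in $\Q(t)$, the function $w$ is $(\wt\jmath/j)^{1/3}$. So $\Q(w)=\mathcal F^H$ for a group $H\supseteq\wh G_3$ of index $12$.

By Theorem \ref{t:known}(3), $\wh G_3$ has level dividing $9$ and index $1$ or $3$ in $H$. Let $V$ be the space of $X$ modulo $3$ with $I+3X\in\wh G_3$. It consists of upper triangular matrices, contains $I$, and is stable under conjugation by $U$. If $\wh G_3=H$, it contains all upper triangular matrices. Otherwise it has dimension $2$ and is spanned by $I$ and $\mat0100$.

Commutators with $\iota$ now show that $G_3'$ contains $U^3$, $L^9$, and some $\sigma\equiv U\pmod3$. Let $\Gamma(9)$ be the kernel of reduction modulo $9$ in $\SL_2(\Z_3)$. The action of $U$ on $\mathfrak{sl}_2(\F_3)$ has a single Jordan block, so
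\begin{equation}\label{e:gen}
\text{the $\langle\sigma\rangle$-conjugates of any $g\in\Gamma(9)$ with $27\nmid c$ generate $\Gamma(9)$.}
\end{equation}
Thus $G_3'$ contains $\Gamma(9)$ with index at least $9$. It follows that $c_3\mid72$, and clearly $8\mid c_3$.

\emph{The entanglement.} Suppose that $\delta>1$. Then (C) holds and $w=-3v^2$. Write $v=y/z$ in lowest terms and put $N_\pm=y^2\pm yz+z^2$. Note that $v\ne0,\pm1$. With $u=3v^3$ we have $t=-3u^2$, and we may take $r=(u^4-6u^2-3)/(8u)$ in \eqref{e:cardano}. The identity $u^4-6u^2-3\pm8u=(u\mp1)^3(u\pm3)$ gives
\[
\gamma\doteq\frac{y^3+z^3}{y^3-z^3}=\frac{(y+z)N_-}{(y-z)N_+},\qquad j\doteq y^6-z^6 .
\]
By Lemma \ref{l:cubes}, neither of $y^3\pm z^3$ is a cube. As $G(2)\cong S_3$, we conclude that
\begin{equation}\label{e:notj}
\gamma j^k\ \text{ is not a cube for any }k\in\Z.
\end{equation}
The six integers $y,z,y\pm z,N_\pm$ are pairwise coprime, except that $y+z$ and $y-z$ may share a factor $2$, and $y\mp z$ and $N_\pm$ may share a factor $3$.

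\emph{The case $\wh G_3=H$.} The field $\Q(E[2])$ is then the specialization of an $S_3$-extension $\Q(w,\mu_3,f^{1/3})\subseteq\mathcal F$, with $f\in\Q(w)$. By Lemma \ref{l:kummer} we may take
\[
f=d\,w^i(w+3)^e(w^2-3w+9)^k .
\]
Up to roots of unity, $w$ has leading coefficient $1$ at its pole and $9$ at its zero. So $d$ and $9^i3^e9^k$ are cubes, and $f\doteq(w(w+3))^i(w^3+27)^k$. After inverting $f$ if necessary, $\gamma f(E)$ is a cube. That is,
\[
(9y^2z^2)^i\,(y+z)^{i+k+1}(y-z)^{i+k-1}N_-^{k+1}N_+^{k-1}\doteq1 .
\]
Read $i$ and $k$ modulo $3$. By \eqref{e:notj} we have $i\ne0$, so $y$ and $z$ are cubes up to powers of $3$.

If $3\mid z$, then $z\doteq9$ and one of $N_\pm$ is a cube. So $v^2\pm v+1\doteq9$, contrary to Lemma \ref{l:cubes}. The case $3\mid y$ is symmetric. Thus $y$ and $z$ are cubes prime to $3$. Changing the signs of $v$, $i$, and $k$ if necessary, we may assume $y\equiv z\pmod3$. There are three possibilities.
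\begin{itemize}
\item If $k\ne1$, then $N_+\doteq3$, so $v=-2$, which is not a cube.
\item If $k=i=1$, then $y-z\doteq3$.
\item If $k=1$ and $i=-1$, then $v_2(y+z)\equiv v_2(y-z)\pmod3$, so $y+z\doteq1$ or $2$.
\end{itemize}
The last two also contradict Lemma \ref{l:cubes}.

\emph{The case $[H:\wh G_3]=3$.} Here $H$ is generated by $\wh G_3$ and $\diag(4,1)$. This matrix normalizes $P$ and commutes with $\iota$, so $X_{\wh G_3}\to X_H$ is a cyclic cubic cover. By Lemma \ref{l:kummer}(2), it ramifies only at $w^2-3w+9=0$. Let $\omega$ be a primitive cube root of unity. Over $\Q(\omega)$, the cover is obtained from a cube root of $d(w+3\omega)/(w+3\omega^2)$. By Lemma \ref{l:kummer}(1), the valuations of $d$ away from $3$ are multiples of $3$. The point given by $E$ lifts to the cover, and $w^2-3w+9=9N_+N_-/z^4$. So $N_+$ and $N_-$ are cubes up to powers of $3$.

For an element of $P$, the discriminant $(a-d)^2+4bc$ has $3$-adic valuation $1$ if $3\nmid b$, and at least $3$ otherwise. So no element of $\wh G_3$ has eigenvalues $4$ and $1$. The Tate curve then shows that $v_3(j)\ge0$, and hence $3\nmid yz$. We may assume $y\equiv z\pmod 3$, so $N_+\doteq3$ and $N_-\doteq1$. If $y$ or $z$ were a cube, Lemma \ref{l:cubes} would give $v^{\pm1}=-2$ and $N_-=7$. So there are primes $q,q'\neq3$ with $3\nmid v_q(y)$ and $3\nmid v_{q'}(z)$. At these primes,
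\[
v_q(j)=-6v_q(y),\qquad v_{q'}(j)=-18v_{q'}(z),\qquad v_{q'}(\wt\jmath\,)=-6v_{q'}(z).
\]
Inertia at $q$ and $q'$ thus gives unipotent elements $I+3X$ and $I+9Y$ in the kernel of $\wh G_3\to\Gal(\Q(E[2])/\Q)$, with $X\not\equiv0\pmod3$. The second is nontrivial on $\wt E[9]$, so the lower left entry of $Y$ is a unit. By \eqref{e:gen} and the description of $V$, the kernel contains every element of $\wh G_3$ that is trivial modulo $3$. Hence $\Q(E[2])=\Q(\mu_3,j^{1/3})$, contrary to \eqref{e:notj}.
\end{proof}

\section{Handling the Prime \texorpdfstring{$p=2$}{p = 2}}\label{s:2}

We may now assume that $2$ is the only prime isogeny degree, so the index is $\delta c_2c_3$. If $G_3=\GL_2(\Z_3)$, then $\delta=1$, and $c_2\in\I_2$ by Lemma \ref{l:two}.

Otherwise $j$ is a cube, and $\delta$ is a power of $2$ dividing $|G(3)'|$. By \eqref{e:c3}, either $c_3=6$ and $\delta\mid4$, or $c_3=12$ and $\delta\mid2$. Every multiple of $72$ that divides $1152$ lies in $\I_2$. So the following proposition completes the proof of Theorem \ref{t:main}.

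\begin{proposition}\label{p:last}
Suppose that $j$ is a cube. Then either $c_2\mid48$, or else $c_2\mid192$, $c_3=6$, and $\delta=1$.
\end{proposition}

\subsection{Reduction to Nine Curves of Genus Zero}
Since $j$ is a cube, $h=64x^3$ with $x\in\Q$. Then $\kappa=4(x^3+4)/x^2$, and
\[
\Delta\sim1+x^3,\qquad\wt\Delta\sim1+x^{-3},\qquad\theta\sim x^2-x+1 .
\]
From now on we let $\theta$ denote $x^2-x+1$. The values $x^{\pm1}\in\{1,-1,2,-4\}$ are CM points. By R1, neither $\Delta$ nor $\wt\Delta$ is $\sim\pm1$. So by Lemma \ref{l:two} we may assume that
\[
x=\pm y^2,\qquad h=\pm64r^2,\qquad r=y^3,\qquad y\notin\{0,\pm1,\pm2,\pm\tfrac12\}.
\]
We call the upper sign case A and the lower sign case B. The sign of $y$ is at our disposal, and passing to $\wt E$ replaces $y$ by $1/y$.

The number $\theta$ is positive and has even valuation at $2$, and $\theta\not\sim1,3$ by R2. So $c_3=6$, and there is a prime $q\ge5$ with $v_q(\theta)$ odd. Both $x$ and $1+x$ are units at $q$. Thus
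\begin{equation}\label{e:q}
v_q(\theta)\ \text{and}\ v_q(1+x^3)\ \text{are odd},\qquad v_q(6r)=0 .
\end{equation}

Starting from the group of the $r$-line, we apply Lemma \ref{l:descent}(1) until $\wh G_2=H$. We will see that only the curves in Table \ref{tab:tree} occur. In it, $\psi(X)=2X^2+2X+1$ and $d\in\{\pm1,\pm2\}$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|l|c|}\hline
&\textbf{Coordinate on $X_H$}&\textbf{Index}&\textbf{$W(H)$ lies in the span of}&\textbf{$c(H)$ divides}\\\hline
A0&$h=64r^2$&6&$r,\ 1+r^2$&48\\
A1&$r=u^2$&12&$1+r^2$&48\\
A2&$r=2u^2$&12&$u,\ \psi(u),\ \psi(-u)$&192\\\hline
B0&$h=-64r^2$&6&$r,\ 1+r,\ 1-r$&48\\
B1&$r=u^2$&12&$1+r,\ 1-r$&96\\
B2&$r=2u^2$&12&$u,\ 1+r,\ 1-r$&192\\
B3&$r=2u^4$ or $8u^4$&24&$1+r,\ 1-r$&192\\
B4&$1+r=2s^2$&12&$r,\ 1+s,\ 1-s$&192\\
B5&$1+s=du^2$&24&$r,\ 1-s$&192\\\hline
\end{tabular}
\caption{The groups met in the descent}\label{tab:tree}
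\end{table}

We first justify the last two columns, for any row whose curve is of the form $X_H$. The cusps lie over $h=0,\infty$, and the elliptic points are the unramified points over $h=-64$. Up to roots of unity, $r$ has leading coefficient $1/8$ at its poles and $8$ at its zeros. By Lemma \ref{l:kummer}, $W(H)$ lies in the span of the irreducible polynomials vanishing at special points. No odd prime occurs as a constant factor, since odd primes are unramified in $\Q(\mu_{2^\infty})$.

Next, $2^{1/4}$ lies in no abelian field. So a class in $W(H)$ has even order at any zero or pole of $u$ where the leading coefficient of $u$ is a root of unity times an odd power of $\sqrt2$. This applies at $u=0$ and $u=\infty$ in A1 and B1, at one of these in B3, and at $u=\infty$ in B5 with $d=2$. It removes the factor $u$ in A1, B1, and B3, and it forces $1+u$ and $1-u$ to occur together in B1 and B5. What remains is the fourth column.

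The residue fields of the cusps are $\Q$, $\Q(\sqrt2)$, and, in B5, a cyclic quartic field containing $\sqrt2$. None contains $\sqrt{-1}$, so Lemma \ref{l:descent} gives the last column. In B0 we also use that $-I\in H'$, which holds because $H$ contains the anticommuting matrices $\mat1{-1}2{-1}$ and $\mat102{-1}$.

It remains to show that the descent stays in the table, and that $\delta=1$ unless it ends at A0, A1, or B0. By Lemmas \ref{l:descent}(2) and \ref{l:ent},
\begin{equation}\label{e:test}
\text{if $\wh G_2=H$ and $\delta>1$, then $3$ and $\theta$ are both $\approx$ to values of classes in $W_0(H)$.}
\end{equation}

\subsection{Case A}
By \eqref{e:q}, the only possible relation at A0 is $r\approx1$. This leads to A1, where the descent stops, or to A2.

At A2 we have $W_0(H)\subseteq\langle u\psi(u),u\psi(-u)\rangle$. To see this, take $u=\frac14(\eta(\tau)/\eta(2\tau))^6$. The Fourier series of $u(\tau)$ and $u(-1/\tau)$ are rational. The first has a pole with leading coefficient $1/4$, and the second has a zero with leading coefficient $2$. For $f=u^i\psi(u)^m\psi(-u)^n$, the two series of $\sqrt f$ are therefore $2^{(m+n)/2}$ and $2^{i/2}$ times rational series. The matrices $\diag(1,5)$ and $\diag(5,1)$ act on the respective series through an automorphism with $\sqrt2\mapsto-\sqrt2$. So the scalar $5$ multiplies $\sqrt f$ by $(-1)^{i+m+n}$, as claimed.

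At the point given by $E$ we have $y=2z^2$ and $u=2z^3$ with $z\in\Q^\times$, and
\[
\psi(u)=\psi(-z)R,\qquad R=4z^4+4z^3+2z^2+2z+1 .
\]
Suppose that $u\psi(u)\approx1$. No odd prime divides the numerators of two of $z$, $\psi(-z)$, and $R$, and the last two have even degree. So each of the three is $\approx1$. Since $R$ is positive and has even valuation at $2$, it is a square. Hence
\[
u\psi(u)\sim-2\cdot(-z)\psi(-z).
\]
But R4 forces both $u\psi(u)$ and $(-z)\psi(-z)$ to be $\sim-1$, a contradiction. By symmetry $u\psi(-u)\not\approx1$, and $\psi(u)\psi(-u)=1+r^2\not\approx1$ by \eqref{e:q}. So the descent stops at A2.

Suppose that $\delta>1$. The numbers $\psi(\pm u)$ and $\theta$ have even valuation at $3$. Applying \eqref{e:test} to $3$ shows that $v_3(u)$ is odd. Applying it to $\theta$ then gives $\theta\approx1+r^2=(1+y^2)\theta$. Thus $y(y^2+1)\approx1$, contrary to R3.

\subsection{Case B}
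Here $\theta=(y^2+y+1)(y^2-y+1)$ and $1-r^2=(1-y^2)\theta$. We record three facts.
\begin{enumerate}
\item[(i)] \emph{We have $\theta\not\approx1\pm r$.} Indeed, $\theta(1\pm r)\sim Y(Y^2-Y+1)$ with $Y=1\pm y$, and R2 applies.
\item[(ii)] \emph{If $1+r\approx1$, then $1+r\sim2$.} This is R1.
\item[(iii)] \emph{The relations $r\approx1$ and $1\pm r\approx1$ cannot both hold.} Take the upper sign. Applying (ii) to $y$ and to $1/y$ gives $y\sim1$. The relation $(1+y)(y^2-y+1)\sim2$ gives $y^2-y+1\sim1$ or $3$. Together these contradict R2.
\end{enumerate}
By \eqref{e:q}, a relation at B0 cannot involve both $1+r$ and $1-r$. After replacing $y$ by $\pm y^{\pm1}$, it is $r\approx1$ or $1+r\approx1$.

\emph{The relation $r\approx1$.} We reach B1 or B2. In B2, the numbers $1\pm r$ and $\theta$ have even valuation at each odd prime where $u$ is not a unit. So $u$ can occur in a relation among these numbers only if $u\approx1$, and this leads to B3. By (iii) and \eqref{e:q}, there is no relation between $1+r$ and $1-r$. Hence the descent ends at B1, B2, or B3. If $\delta>1$, then \eqref{e:test} and (i) give $\theta\approx1-r^2$. So $y(y^2-1)\approx1$, contrary to R3.

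\emph{The relation $1+r\approx1$.} By (ii) we reach B4, and $y\not\approx1$ by (iii). From $1+y^3=2s^2$ we see that $v_3(y)\le0$, and that $y$ has even valuation at each odd prime in its denominator. So some prime $q'\ge5$ divides the numerator of $y$ to an odd power. The numbers $3$, $\theta$, and $1\pm s$ are units at $q'$, so $r$ occurs in no relation with them.

The equation $1+y^3=2s^2$ and \eqref{e:q} also show that $1-s^2=(1-r)/2$ has odd valuation at $q$. Up to the sign of $s$, the only possible relation at B4 is therefore $1+s\approx1$. This leads to B5, where the descent stops.

Suppose that $\delta>1$. By \eqref{e:test} we may assume $3\approx1+s$. Then \eqref{e:test}, \eqref{e:q}, and (i) leave only $\theta\approx1-s$. If $v_3(s)<0$, then $v_3(1-s)=v_3(1+s)$ is odd, while $v_3(\theta)=4v_3(y)$ is even. Otherwise $s\equiv-1$ and $y\equiv1\pmod3$, so $v_3(1-s)=0$ and $v_3(\theta)=1$. Both cases are impossible.

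This proves Proposition \ref{p:last}, and with it Theorem \ref{t:main}. \qed

\end{document}
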